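\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bA}{\mathbf A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\p}{\partial}
\newcommand{\lm}{\lambda}
\newcommand{\Omg}{\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\sag}{sag}

\begin{document}

\title{The magnetic Steklov isoperimetric inequality beyond the radial regime}
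\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35P15, 49R05, 51M16}
\keywords{Magnetic Steklov problem, isoperimetric inequality, strong magnetic field, Lipschitz envelope, Delaunay triangulation}

\begin{abstract}
We consider the lowest Steklov eigenvalue of a smooth simply-connected planar domain in a homogeneous magnetic field. Under an area constraint, the disk is known to maximize it as long as the ground state of the disk is radial. We prove that the disk is the unique maximizer whenever the magnetic flux exceeds a universal constant, with no convexity, symmetry or curvature assumption. We also show that it remains the unique maximizer on an interval past the end of the radial regime. Only a bounded range of fluxes is left undecided. The main tools are trial functions built on a Lipschitz envelope of the boundary and an argument of Pestov--Ionin type.
\end{abstract}

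\maketitle

\section{Introduction}

A homogeneous magnetic field of strength $b>0$ turns the lowest Steklov eigenvalue of a planar domain $\Omg$ into a positive number $\lm(b,\Omg)$ that depends on the shape of $\Omg$ (see \cite{HKN,HN}). Helffer, Kachmar and Nicoleau \cite{HKN} asked whether, for simply-connected $\Omg$ and the disk $\cB$ of the same area, the inequality
\begin{equation}\label{eq:main}
\lm(b,\Omg)\le\lm(b,\cB)
\end{equation}
holds for every $b>0$. The corresponding question for the magnetic Neumann Laplacian is due to Fournais and Helffer \cite{FH}, and was studied for moderate fields in \cite{CLPS,KL24}.

Two results on \eqref{eq:main} are closest to ours. Kachmar and Lotoreichik \cite[Theorem 2.10]{KL} proved it for $b|\Omg|<\pi b_\star$, where $b_\star\approx3.16$ is the field strength at which the ground state of the unit disk ceases to be radial. Their trial functions are real-valued, and so cannot reproduce the ground state of the disk for larger fields. In the opposite regime, \cite[Corollary 1.3]{HKN} gives \eqref{eq:main} for $b$ above a threshold \emph{depending on $\Omg$}. It follows from a two-term asymptotic formula and the bound on the maximal curvature in \cite{P15,PI}. That argument is uniform neither for domains approaching the disk nor for domains with fine boundary structure, so it does not identify the maximizer for any fixed $b$. For the magnetic Dirichlet Laplacian, optimal domains are known to approach the disk in strong fields \cite{LM}.

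In this paper we find universal constants $b_\star<b_1\le b_2<\infty$ such that, for every bounded smooth simply-connected $\Omg$ other than a disk,
\[
\lm(b,\Omg)<\lm(b,\cB)\qquad\text{whenever}\quad b|\Omg|/\pi\notin[b_1,b_2].
\]
To the best of our knowledge, this is the first result identifying the maximizer for a field at which the disk has no radial ground state. We do not settle the range $[b_1,b_2]$, and we do not compute $b_1$ or $b_2$.

The main part is the case of strong fields, stated as Theorem~\ref{thm:strong}. We transplant the ground state of the disk along rays to a Lipschitz envelope of $\p\Omg$, and we control the region between the envelope and $\Omg$ by the divergence theorem. Transplantation along rays was used for magnetic eigenvalues of starlike domains in \cite{LS}; here the amplitude and the phase are modulated as well. A localized trial function shows that a competitor of the disk has no protruding caps. A discrete form of the Pestov--Ionin argument \cite{PI} then confines its boundary to a thin annulus, where a global trial function finishes the proof.

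The extension past $b_\star$ is stated as Theorem~\ref{thm:past}. It combines the bound of \cite{KL} with a second-order expansion in the spirit of Fuglede \cite{F89}.

Section~\ref{sec:strong} deals with strong fields and Section~\ref{sec:past} with fields close to $b_\star$. The appendix contains a short proof of the bound from \cite{KL} in the form we need.

\section{Strong magnetic fields}\label{sec:strong}

In this section we prove \eqref{eq:main} for large flux. All estimates are uniform in the domain.

\subsection{The lowest magnetic Steklov eigenvalue}
Throughout, $\Omg\subset\R^2$ is bounded and simply-connected with $C^\infty$-smooth boundary. With $\bA(x)=\frac12(-x_2,x_1)$ we set
\[
\lm(b,\Omg):=\inf_{\substack{u\in H^1(\Omg)\\ u|_{\p\Omg}\ne0}}
\frac{\|(-\ii\nabla-b\bA)u\|^2_{L^2(\Omg)}}{\|u\|^2_{L^2(\p\Omg)}}.
\]
Every smooth potential with curl equal to $1$ gives the same value. In particular, $\lm(b,\Omg)$ is invariant under translations and rotations.

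Since $\lm(b,\Omg)=\sqrt b\,\lm(1,\sqrt b\,\Omg)$, we assume in this section that $b=1$ and $|\Omg|=\pi R^2$, with $R$ large. Let $\cB(O,r)$ be the open disk with center $O$ and radius $r$, and $\cB_r:=\cB(0,r)$. We abbreviate
\[
\lm:=\lm(1,\cB_R),\qquad k:=1/R,\qquad \tau:=\ln^2R,\qquad H:=\ln^3R,\qquad \eta:=kH.
\]
The letters $c,C$ denote positive universal constants. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $R\to\infty$ and are uniform in all other data. By \cite[Theorem 1.1]{HN} and scaling,
\begin{equation}\label{eq:limit}
\lim_{r\to\infty}\lm(1,\cB_r)=\hat\alpha\approx0.54.
\end{equation}

We use the conformal coordinates $x_1+\ii x_2=Re^{k(y+\ii s)}$, where $y\in\R$ and $s\in\T:=\R/2\pi R\Z$. Let $\dd l$ be the flat length element in the $(s,y)$-plane. For a domain $W$ we consider the form
\begin{align*}
Q_W[u]&:=\|(-\ii\nabla-\bA)u\|_{L^2(W)}^2-\lm\|u\|^2_{L^2(\p W)}\\
&\phantom{:}=\int_W\Big(|u_y|^2+\big|u_s-\tfrac{\ii R}2e^{2ky}u\big|^2\Big)\dd s\dd y-\lm\int_{\p W}|u|^2e^{ky}\dd l.
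\end{align*}
Thus $\lm(1,\Omg)\ge\lm$ if and only if $Q_\Omg\ge0$ on $H^1(\Omg)$.

\subsection{The case of the disk}
By separation of variables, $\cB_R$ has a ground state $h(-y)e^{\ii nks}$ with $n\in\Z$, $h>0$ and $h(0)=1$. Put
\[
\mu:=\frac R2-nk,\qquad a_{\kappa,\nu}(t):=\nu-\frac{1-e^{-2\kappa t}}{2\kappa},\qquad
E(\kappa,\nu):=\int_0^\infty(h'^2+a_{\kappa,\nu}^2h^2)\dd t,
\]
and $a:=a_{k,\mu}$. Then $h''=a^2h$, $h'(0)=-\lm$ and $E(k,\mu)=\lm$. Integrals of expressions in $h$ are taken over $(0,\infty)$. We also set
\begin{gather*}
m:=-h'/h,\qquad p(t):=\mu t-t^2/2,\qquad \gamma:=(1+\lm^2)/3,\\
\gamma_0:=-\p_\kappa E(k,\mu),\qquad \gamma_1:=\frac12-2\int aph^2 .
\end{gather*}
Part (iii) below is a curved version of the half-plane identities in \cite[Section 2]{HKN}.

\begin{lem}\label{lem:disk}
For large $R$ the following holds.
\begin{itemize}
\item[(i)] $\mu=O(1)$, $h(t)+|h'(t)|\le Ce^{-t}$, and $h(t)\ge1-\lm t$.
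\item[(ii)] $m\ge\lm-o(1)$ on $[0,\infty)$, and $\int h^2\le\frac1{2\lm}+o(1)$.
\item[(iii)] Up to errors $O(k)$,
\[
\int ah^2=0,\qquad\int h'^2=\frac{3\lm}4,\qquad\int a^2h^2=\frac\lm4,\qquad\gamma_0=\gamma_1=\gamma.
\]
\end{itemize}
\end{lem}

\begin{proof}
On $[0,1]$ we have $|a|\ge|\mu|-1$. If $|\mu|>1$, this gives $\lm\ge(|\mu|-1)\tanh(|\mu|-1)$, so $\mu$ is bounded. Hence there is a universal $t_0$ with $a\le-2$ on $[t_0,\infty)$. For $t\ge t_0$,
\[
m(t)h(t)^2=\int_t^\infty(h'^2+a^2h^2)\ge-4\int_t^\infty hh'=2h(t)^2 .
\]
As $h$ is convex and decreasing and $|h'(t)|=\int_t^\infty a^2h$, we obtain (i). For $t\le t_0$, the number $e^{kt}m(t)$ is a magnetic Steklov eigenvalue of the disk of radius $Re^{-kt}$. Thus \eqref{eq:limit} gives the first claim in (ii), and the second follows from it.

The Rayleigh quotients of $h(-y)e^{\ii(n\mp1)ks}$ on $\cB_R$ are
\[
E(k,\mu\pm k)=\lm\pm2k\int ah^2+k^2\int h^2\ge\lm,
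\]
so $\int ah^2=O(k)$. Write $\simeq$ for equality up to $O(k)$. We have $a=\mu-t+O(kt^2)$, $a'=-1+O(kt)$ and $\p_\kappa a_{\kappa,\mu}|_{\kappa=k}=t^2+O(kt^3)$. In particular,
\[
\mu\int h^2\simeq\int th^2\ge c,\qquad \int tah^2\simeq-\int a^2h^2,\qquad\gamma_0\simeq-2\int t^2ah^2 .
\]
The function $Z:=h'^2-a^2h^2$ satisfies $Z'=-2aa'h^2$. Integrating this against $1$, $t$ and $t^2$ yields
\[
\lm^2-\mu^2\simeq0,\qquad\int Z\simeq2\int a^2h^2,\qquad\int tZ\simeq\frac{\gamma_0}2.
\]
The first relation gives $\mu\simeq\lm$. The second, with $E(k,\mu)=\lm$, gives the values of $\int h'^2$ and $\int a^2h^2$. Since $\int t(h'^2+a^2h^2)=-\int hh'=\frac12$, the third gives $\frac{\gamma_0}2\simeq\frac12-2\int ta^2h^2$. On the other hand,
\[
\frac{\gamma_0}2\simeq-\int t(\mu-a)ah^2\simeq\frac{\lm^2}4+\int ta^2h^2 .
\]
Hence $\gamma_0\simeq\gamma$. Finally, $\int aph^2\simeq(\gamma-\lm^2)/4$, so $\gamma_1\simeq\gamma$.
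\end{proof}

\subsection{Method of envelope trial functions}\label{ssec:trial}
We call a Jordan domain $W$ with piecewise smooth boundary \emph{admissible} if $0\in W$ and $\p W\subset\{|y|\le H\}$. Its \emph{envelope} is the $\sqrt3$-Lipschitz function
\[
\rho(s):=\max\big\{y-\sqrt3\operatorname{dist}_\T(s,s')\colon(s',y)\in\p W\big\}.
\]
Clearly $|\rho|\le H$, and $W$ is contained in $\widehat W:=\{y<\rho(s)\}\cup\{0\}$.

A \emph{notch} is a component $I=(s_-,s_+)$ of the open set $\{s\colon(s,\rho(s))\notin\p W\}$. If $(s',y)$ realizes the maximum for $s$, then $\rho(s')=y$ and $\rho$ decreases at rate $\sqrt3$ from $s'$ to $s$. Therefore $|I|\le CH$, and for some $s_0\in\overline I$ we have $\rho'=-\sqrt3$ on $(s_-,s_0)$ and $\rho'=\sqrt3$ on $(s_0,s_+)$.

The graph $\Sigma_I$ of $\rho$ over $I$ is a crosscut of the exterior of $W$. Together with an open arc $\Gamma_I\subset\p W$, it bounds a Jordan domain $N_I$ in that exterior. The sets $N_I$ are precisely the components of $\widehat W\setminus\overline W$. Since $N_I$ contains an exterior neighborhood of each point of $\Gamma_I$, the arcs $\Gamma_I$ are disjoint from each other and from the graph of $\rho$.

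Our trial function depends on $\phi\in C^2(\T)$ and $\nu\in\R$ such that
\begin{equation}\label{eq:data}
|\phi'|\le4\pi\sqrt k,\qquad\delta:=|\nu-\mu|\le k.
\end{equation}
We set
\[
\zeta:=\rho-\phi,\qquad V:=e^{2\lm\zeta},\qquad J:=e^{k\rho}=1+O(\eta),\qquad t:=J\cdot(\rho-y),
\]
and define on $\widehat W$
\begin{equation}\label{eq:trial}
u:=Fe^{\ii(\Theta(s)+J\phi'p(t))},\qquad F:=\sqrt{V/J}\;h(t),\qquad\Theta':=\tfrac R2J^2-\nu J.
\end{equation}
If $\int_\T\Theta'\in2\pi\Z$, then $u\in H^1(\widehat W)$ by Lemma~\ref{lem:disk}(i). Otherwise $u$ is multivalued, but $Q_W[u]$ is still well defined. The first step is to compare $W$ with $\widehat W$.

\begin{lem}\label{lem:pocket}
For large $R$ and every notch $I$, with $\nabla=(\p_s,\p_y)$,
\[
\lm\int_{\Sigma_I}F^2e^{ky}\dd l-\int_{N_I}|\nabla F|^2\dd s\dd y
\le\frac{199\lm}{200}\int_{\Gamma_I}F^2e^{ky}\dd l+\frac{3\lm}{20}\int_IV\dd s.
\]
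\end{lem}

\begin{proof}
Lift $N_I$ to the plane $(s,y)\in\R^2$. Note that it may extend beyond the strip $I\times\R$. On $N_I$ we have $|y|\le H$ and $0\le t\le3H$. With $m=m(t)\ge c$, it follows that
\[
F_y=JmF,\qquad F_s=\big((\lm-m)\rho'+o(m)\big)F.
\]
Consider the vector field $X:=\lm F^2\omega$, where
\[
\omega:=\Big(\tfrac{\sqrt3}2\operatorname{sgn}(s_0-s),\ \tfrac12\mathbf 1_I(s)\Big).
\]
The jumps of $\omega_2$ do not contribute to $\operatorname{div}X$, and the jump of $\omega_1$ contributes a non-positive measure.

Inside the strip, $\omega=\frac12(-\rho',1)$ is the unit normal to $\Sigma_I$. The derivative of $F$ along the unit tangent $\frac12(1,\rho')$ equals $(\frac12\lm\rho'+o(m))F$. Since $2\lm F\p_\omega F-(\p_\omega F)^2\le\lm^2F^2$, we get there, for $s\neq s_0$,
\[
\operatorname{div}X-|\nabla F|^2\le\Big(\frac{\lm^2}4+o(m)\Big)F^2.
\]
By Lemma~\ref{lem:disk}(ii) and $\int mh^2=\frac12$, the integral of the right-hand side over the part of $N_I$ in the strip is at most $(\frac18+o(1))\lm\int_IV$. Outside the strip, Lemma~\ref{lem:disk}(ii) gives
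\[
\operatorname{div}X-|\nabla F|^2=2\lm\omega_1FF_s-F_s^2-F_y^2\le\big(\tfrac34\lm^2-J^2m^2\big)F^2\le0.
\]

The flux of $X$ through $\Sigma_I$ is $(2+o(1))\lm\int_IV$, and $|X|\le\lm F^2$. The divergence theorem, applied after mollifying $\omega$ in $s$, therefore yields
\[
\Big(\frac{15}8-o(1)\Big)\lm\int_IV\le\int_{N_I}|\nabla F|^2+(1+o(1))\lm\int_{\Gamma_I}F^2e^{ky}\dd l.
\]
Multiply this by $\frac{99}{100}$. The claim follows, because $\int_{\Sigma_I}F^2e^{ky}\dd l=2\int_IV$ and $\frac{99}{100}\cdot\frac{15}8>2-\frac3{20}$.
\end{proof}

\begin{prop}\label{prop:energy}
Let $R$ be large, let $W$ be admissible, and assume \eqref{eq:data}. Then
\[
Q_W[u]\le\int_\T V\Big(\gamma_1\phi''+\gamma_0k^2\rho-\frac\lm{40}\zeta'^2+C\cR\Big)\dd s-\frac\lm{200}\cP,
\]
where
\[
\cR:=\phi''^2+\eta\phi'^2+k^3\rho^2+k\delta,\qquad \cP:=\sum_I\int_{\Gamma_I}F^2e^{ky}\dd l.
\]
\end{prop}

\begin{proof}
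\emph{Step 1.} The magnetic energy density of $u$ is at least $|\nabla F|^2$, and $\zeta'^2=3+o(1)$ on the notches. Summing Lemma~\ref{lem:pocket} over $I$ gives
\begin{equation}\label{eq:fill}
Q_W[u]\le Q_{\widehat W}[u]+\Big(\frac\lm{20}+o(1)\Big)\int_\T V\zeta'^2-\frac\lm{200}\cP.
\end{equation}

\emph{Step 2.} Put $\kappa:=k/J$. Then
\[
t_y=-J,\qquad t_s=J\rho'(1+\kappa t),\qquad\tfrac R2e^{2ky}-\Theta'=Ja_{\kappa,\nu}(t).
\]
Passing from $y$ to $t$, we find $Q_{\widehat W}[u]=\int_\T V\big(D_1+D_2+D_3-\lm\sqrt{1+\rho'^2}\big)\dd s$, where
\begin{align*}
D_1&=E(\kappa,\nu),\\
D_2&=\int\Big(J^{-1}\big(\lm\zeta'-\tfrac k2\rho'\big)h+\rho'(1+\kappa t)h'\Big)^2,\\
D_3&=\int\big(J^2\phi'^2p'^2-2a_{\kappa,\nu}\xi+\xi^2\big)h^2,\qquad
\xi:=(\phi''+k\rho'\phi')p+J\phi'\rho'(1+\kappa t)p'.
\end{align*}

We expand these terms using Lemma~\ref{lem:disk}. The derivatives of $a_{\kappa,\nu}$ in $(\kappa,\nu)$ are bounded by polynomials in $t$. Moreover, $\kappa-k=-k^2\rho+O(k^3\rho^2)$ and $\p_\nu E(k,\mu)=O(k)$. Hence
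\[
D_1=\lm+\gamma_0k^2\rho+O(\cR).
\]
From $\rho'=\zeta'+\phi'$ and $\int hh'=-\frac12$ we obtain
\[
D_2\le\Big(\frac\lm2+o(1)\Big)\zeta'^2-\lm\zeta'\rho'+\frac{3\lm}4\rho'^2+C\cR.
\]
For $D_3$ we use $p'=a+O(kt^2)$ and $\phi'^2\rho'^2\le Ck\rho'^2$. Replacing $a_{\kappa,\nu}$ by $a$ in the coefficient of $\phi''$ costs $O(|\phi''|(k^2|\rho|+\delta))=O(\cR)$. Thus
\[
D_3=\frac\lm4\phi'^2-\frac\lm2\phi'\rho'+\Big(\gamma_1-\frac12\Big)\phi''+O(\eta\zeta'^2+\cR).
\]
With $q(x):=1+\frac{x^2}2-\sqrt{1+x^2}$, the sum $D_1+D_2+D_3-\lm\sqrt{1+\rho'^2}$ is therefore at most
\begin{equation}\label{eq:density}
\gamma_0k^2\rho+\Big(\gamma_1-\frac12\Big)\phi''-\lm\zeta'\phi'-\Big(\frac\lm4-o(1)\Big)\zeta'^2+\lm q(\rho')+C\cR.
\end{equation}

\emph{Step 3.} We claim that $q(\rho')\le(\frac16+o(1))\zeta'^2+C\phi'^4$. If $|\rho'|\ge1$, this follows from $\rho'^2=(1+o(1))\zeta'^2$ and from $q(x)\le x^2/6$ for $x^2\le3$. If $|\rho'|<1$, we use $q(\rho')\le\frac18\rho'^4\le\frac16\zeta'^4+C\phi'^4$ and $\zeta'^2\le1+o(1)$.

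Now $\phi'^4\le C\cR$, and an integration by parts gives $-\lm\int V\zeta'\phi'=\frac12\int V\phi''$. It remains to combine \eqref{eq:fill} and \eqref{eq:density}, noting that $-\frac14+\frac16+\frac1{20}=-\frac1{30}<-\frac1{40}$.
\end{proof}

\subsection{Auxiliary geometric problem}
We now show that a domain competing with the disk lies close to a disk. The first proposition plays the role of the curvature bound in the Pestov--Ionin theorem.

\begin{prop}\label{prop:cap}
Let $R$ be large, $|\Omg|=\pi R^2$ and $\lm(1,\Omg)\ge\lm$. Let $\cC\subset\Omg$ be open with diameter at most $R/10$. If $\p\cC\cap\Omg\subset\overline{\cB(O,R-\tau)}$ for some point $O$, then $\cC\subset\cB(O,R)$.
\end{prop}

\begin{proof}
Suppose not. Since $\Omg$ is connected and $\cC\ne\Omg$, the set $\p\cC\cap\Omg$ is non-empty. Hence $\max_{\overline\cC}|x-O|\in[R,\frac{11}{10}R]$. Move $O$ along the ray towards a farthest point of $\overline\cC$. During a displacement of length $R/5$, the distance to every point of $\overline\cC$ decreases at rate at least $\frac9{10}$. We may therefore assume that $O=0$ and $\max_{\overline\cC}|x|=R$.

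Now $\p\cC\cap\Omg\subset\{y\le-\tau\}$. So there is a component $U\subset\cC$ of $\Omg\cap\{y>-\tau\}$ with $\sup_Uy=0$. It reaches down to $y=-\tau$, and it lies in a sector of opening less than $\pi$.

Choose a regular value $y_0\in(1-\tau,2-\tau)$ of $y|_{\p\Omg}$. Let $W$ be obtained from the domain $U\cup\{y<y_0\}\cup\{0\}$ by filling its holes. Then $W$ is admissible, $\p W\cap\{y>y_0\}\subset\p U\cap\p\Omg$, $\max\rho=0$ and $\min\rho=y_0$.

Take $\phi=0$ and $\nu=\mu$ in \eqref{eq:trial}. Since $-H\le\rho\le0$, we have $\gamma_0k^2\rho+Ck^3\rho^2\le0$. The function $\sqrt V=e^{\lm\rho}$ takes the values $1$ and $o(1)$ on $\T$. Proposition~\ref{prop:energy} thus gives
\[
Q_W[u]\le-\frac1{40\lm}\int_\T\big|(\sqrt V)'\big|^2\le-ck.
\]

Fix a branch of $u$ on $U$. Let $\chi(y)$ be continuous, equal to $0$ for $y\le-\tau$, equal to $1$ for $y\ge1-\tau$, and affine in between. The function $v$ equal to $\chi u$ on $U$ and to $0$ elsewhere belongs to $H^1(\Omg)$. In the layer $-\tau\le y\le y_0$, both $u$ and its magnetic gradient are $O(e^{-c\tau})$ by Lemma~\ref{lem:disk}(i). This controls the error from the cut-off as well as the boundary term on $\p W\cap\{y=y_0\}$. Consequently,
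\[
Q_\Omg[v]\le Q_W[u]+CRe^{-c\tau}<0,
\]
which contradicts $\lm(1,\Omg)\ge\lm$.
\end{proof}

\begin{prop}\label{prop:annulus}
Let $R$ be large, $|\Omg|=\pi R^2$ and $\lm(1,\Omg)\ge\lm$. If the centroid of $\Omg$ is at the origin, then $\cB_{R-C\tau}\subset\Omg\subset\cB_{R+C\tau}$. In particular, $\Omg$ is admissible.
\end{prop}

\begin{proof}
It suffices to prove the inclusions for some center, since the centroid is then within $C\tau$ of that center.

\emph{Step 1. Triangulation.} Inscribe in $\p\Omg$ a simple polygon $\Pi$ which is so fine that
\begin{itemize}
\item its sides are shorter than $1$;
\item it is the image of $\Omg$ under a homeomorphism of $\R^2$ moving points by less than $1$;
\item the closed disk having a side as diameter contains no further vertex.
\end{itemize}
By the last property, the sides of $\Pi$ are edges of a Delaunay triangulation of its vertices (see \cite[Chapter 9]{BCKO}). Thus $\Pi$ is divided by diagonals into closed triangles $T$ whose circumscribed open disks $\cB(O_T,r_T)$ contain no vertex. Set $\pw_T(x):=|x-O_T|^2-r_T^2$. The difference $\pw_T-\pw_{T'}$ is affine and non-positive at the vertices of $T$, so
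\begin{equation}\label{eq:power}
\pw_T\le\pw_{T'}\quad\text{on }T.
\end{equation}

A segment from an interior point of $T$ to $O_T$ does not meet $\p\Pi$. Indeed, a side $e$ meeting it would contain a full chord of $\cB(O_T,r_T)$, and $T$ would lie in a circular segment over this chord not larger than a half-disk. Then $T$ would lie in the closed disk with diameter $e$, which contains only two vertices.

It follows that $\cB(O_T,r_T-1)\subset\Pi$ and $\cB(O_T,r_T-2)\subset\Omg$. Comparing areas, we get
\begin{equation}\label{eq:centers}
r_T\le R+2,\qquad |O_T-O_{T'}|\le C\big(R+2-\min\{r_T,r_{T'}\}\big).
\end{equation}

A diagonal $e$ divides $\Pi$ into two closed \emph{caps} with base $e$. We regard a side of $\Pi$ as a degenerate cap, equal to its base. Using the homeomorphism, Proposition~\ref{prop:cap} shows that every cap $\cC$ of diameter at most $R/20$ satisfies
\begin{equation}\label{eq:cap}
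e\subset\overline{\cB(O,R-2\tau)}\quad\Longrightarrow\quad\cC\subset\overline{\cB(O,R+1)}.
\end{equation}

A non-degenerate cap consists of a \emph{base triangle} adjacent to $e$ and two subcaps based on the other sides of that triangle. Call a cap \emph{big} if its diameter is at least $R/40$, and \emph{minimal} if it is big but its two subcaps are not. Big caps exist, and each contains a minimal one. The two subcaps share a vertex, so a minimal cap has diameter less than $R/20$.

\emph{Step 2. The inner disk.} Let $\cC$ be a minimal cap with base triangle $T$. We show that
\begin{equation}\label{eq:radius}
r_T\ge R-C\tau.
\end{equation}
Choose Cartesian coordinates in which $e=[-l,l]\times\{0\}$ and $T$ lies above $e$. Put $R':=R-2\tau$ and $\sag(r):=r-\sqrt{r^2-l^2}$. Applying \eqref{eq:cap} with the centers $(\pm(R'-l),0)$ and $(0,\pm\sqrt{R'^2-l^2})$, we find
\[
\cC\subset\big\{|x_1|\le l+3\tau,\ |x_2|\le\sag(R')+3\tau\big\}.
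\]
Since $\cC$ is big and $\sag(R')\le l$, this forces $l\ge cR$. In particular, $\sag(r_T)\ge l^2/(2r_T)>1$.

The segment $\{0\}\times(0,\sag(r_T)-1)$ lies in $\cB(O_T,r_T-1)\subset\Pi$, starts in $T$ and avoids $e$. So it lies in $\cC$, and $\sag(r_T)\le\sag(R')+4\tau$. As $-\sag'(r)\ge l^2/(2r^2)\ge c$ for $l<r\le R$, we obtain \eqref{eq:radius}.

Fix the base triangle $T_0$ of one minimal cap, and move the origin to $O_{T_0}$. Then $\cB_{R-C\tau}\subset\Omg$.

\emph{Step 3. The outer disk.} Let $x$ be a vertex of $\Pi$. Follow the chain of adjacent triangles from $T_0$ to a side of $\Pi$ containing $x$. Each edge crossed, including that side, is the base of a cap containing $x$ and lying beyond $T_0$. Let $e$ be the first edge whose cap is not big, and let $T$ be the triangle preceding it. We claim that $T$ satisfies \eqref{eq:radius}.

This is clear if $T=T_0$. Otherwise $T$ is the base triangle of a big cap, which contains a minimal cap with base triangle $T_1$. Then $T$ belongs to the chain from $T_0$ to $T_1$. By Step 2 and \eqref{eq:centers}, $|O_{T_1}-O_{T_0}|\le C\tau$.

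Choose interior points $z_i\in T_i$. The broken line $z_0O_{T_0}O_{T_1}z_1$ lies in $\Pi$, so it meets $T$ at some point $z$. If $z\in[O_{T_0},O_{T_1}]$, then \eqref{eq:power} gives
\[
-r_T^2\le\pw_T(z)\le\pw_{T_0}(z)\le C\tau^2-r_{T_0}^2.
\]
If $z=z_i$, then $T=T_i$. If $z\in(z_i,O_{T_i}]$, then the affine function $\pw_T-\pw_{T_i}$ is non-negative at $z_i$ and non-positive at $z$. It is thus non-positive at $O_{T_i}$, which gives $r_T\ge r_{T_i}$. This proves the claim.

By \eqref{eq:centers}, we now have $e\subset\cB_{R+C\tau}$. Suppose that $|x|>R$. Every $z\in e$ is within $R/40$ of $x$, so $z\cdot x/|x|\ge\frac{39}{40}R$. Hence $e\subset\cB(C'\tau x/|x|,R-2\tau)$ for a sufficiently large universal constant $C'$. By \eqref{eq:cap}, $|x|\le R+1+C'\tau$. Therefore $\Omg\subset\cB_{R+C\tau}$.
\end{proof}

\subsection{Isoperimetric inequality}
We can now prove the main result.

\begin{thm}\label{thm:strong}
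There is a universal constant $b_2>0$ with the following property. Let $\Omg\subset\R^2$ be a bounded simply-connected $C^\infty$-smooth domain which is not a disk, and let $\cB$ be a disk of the same area. If $b|\Omg|>\pi b_2$, then
\[
\lm(b,\Omg)<\lm(b,\cB).
\]
\end{thm}

\begin{proof}
By scaling, it suffices to show that $|\Omg|=\pi R^2$ and $\lm(1,\Omg)\ge\lm$ force $\Omg$ to be a disk when $R$ is large. Put the centroid at the origin. By Proposition~\ref{prop:annulus}, Subsection~\ref{ssec:trial} applies to $W=\Omg$. Below, integrals and $L^2$-norms are taken over $\T$ unless indicated otherwise.

\emph{Step 1. Choice of $\phi$ and $\nu$.} Let $\ell:=R^{3/4}$. Let $\phi$ minimize the convex coercive functional
\[
\int\Big(\frac{\ell^2}2\phi'^2+\phi+\frac1{2\lm}e^{2\lm(\rho-\phi)}\Big)
\]
on $H^1(\T)$. Then $\phi\in C^2(\T)$ and
\begin{equation}\label{eq:phi}
\ell^2\phi''=1-V.
\end{equation}
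Hence $\int V=2\pi R$ and $|\phi'|\le\int|\phi''|\le4\pi\sqrt k$. Since $|(\ln V)'|\le C$, we also have $V\le CR$.

The values of $\nu$ for which $\int\Theta'\in2\pi\Z$ are spaced by $2\pi/\int J=(1+o(1))k$. We take one closest to $\mu$. Then \eqref{eq:data} holds, $u\in H^1(\Omg)$, and $Q_\Omg[u]\ge0$.

Define
\[
\cE:=\ell^2\|\phi''\|^2=\ell^{-2}\|V-1\|^2,\qquad\cG:=\int V\zeta'^2.
\]
By \eqref{eq:phi}, $\int V\phi''=-\cE$ and $\int V\phi'^2=\|\phi'\|^2\le R^2\|\phi''\|^2$. Therefore
\[
\int V(\phi''^2+\eta\phi'^2)\le C(R+\eta R^2)\ell^{-2}\cE=o(1)\cE,
\]
and Proposition~\ref{prop:energy} yields
\begin{equation}\label{eq:basic}
(\gamma-o(1))\cE+c\,\cG+c\,\cP\le\gamma_0k^2\int V\rho+Ck^3\int V\rho^2+C\delta.
\end{equation}

\emph{Step 2. A priori bounds.} Since $|\rho|\le H$ and $\delta\le k$, the right-hand side of \eqref{eq:basic} is at most $C\eta$. Thus $\cE+\cG+\cP\le C\eta$.

The function $g:=\sqrt V-1$ vanishes somewhere, and it satisfies $\|g\|^2\le\ell^2\cE$ and $\|g'\|^2=\lm^2\cG$. So $\max g^2\le2\|g\|\|g'\|\le C\ell\eta=o(1)$. In other words, $V=1+o(1)$ uniformly, and hence
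\begin{equation}\label{eq:zeta}
\|\zeta\|^2\le C\|V-1\|^2=C\ell^2\cE.
\end{equation}

By Lemma~\ref{lem:disk}(i), $F^2e^{ky}\ge c$ at the points of $\widehat\Omg$ within flat distance $\frac1{10}$ of the graph of $\rho$. Each arc $\Gamma_I$ starts on this graph, and $\cP=o(1)$. So $\Gamma_I$ cannot leave that neighborhood, and its flat length is at most $C\int_{\Gamma_I}F^2e^{ky}\dd l$. The flat length of $\Sigma_I$ is $2|I|$, which is at most twice that of $\Gamma_I$. Thus each $N_I$ has diameter at most $C\int_{\Gamma_I}F^2e^{ky}\dd l$, and
\begin{equation}\label{eq:N}
N:=|\widehat\Omg\setminus\Omg|\le C\cP^2.
\end{equation}

\emph{Step 3. The constraints.} Put $\cS:=\cE+\cP$. The area and the centroid of $\Omg$ give
\[
\frac R2\int J^2=\pi R^2+N,\qquad\frac{R^2}3\int J^3e^{\ii ks}\dd s=O(RN).
\]
Expanding $J=e^{k\rho}$, we obtain
\begin{equation}\label{eq:modes}
\Big|\int\rho\Big|+\Big|\int\rho e^{\ii ks}\dd s\Big|\le C(N+k\|\rho\|^2).
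\end{equation}

Let $\mathsf P$ be the orthogonal projection in $L^2(\T)$ onto the span of $1$ and $e^{\pm\ii ks}$. From \eqref{eq:modes}, \eqref{eq:zeta} and $\|\rho\|^2\le2\pi RH^2$, we get
\begin{equation}\label{eq:proj}
\begin{aligned}
\|\mathsf P\rho\|^2&\le C(kN^2+\eta^2\|\rho\|^2),\\
\|(1-\mathsf P)\rho\|^2&\le2\|\zeta\|^2+2R^4\|\phi''\|^2\le CR^4\ell^{-2}\cE.
\end{aligned}
\end{equation}
Adding these inequalities and using \eqref{eq:N}, we arrive at
\begin{equation}\label{eq:small}
N+k^3\|\rho\|^2\le C(N+R\ell^{-2}\cE)=o(1)\cS.
\end{equation}

The value $\nu_0:=(2\pi R\mu+N)/\int J$ gives $\int\Theta'=2\pi n$, so it is one of the values allowed in Step 1. By \eqref{eq:modes}, $\int J=2\pi R+O(kN+k^2\|\rho\|^2)$. Hence
\[
\delta\le|\nu_0-\mu|\le C(kN+k^3\|\rho\|^2)=o(1)\cS.
\]
Thus the last two terms in \eqref{eq:basic} are $o(1)\cS$.

\emph{Step 4. Conclusion.} By \eqref{eq:phi} and an integration by parts,
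\[
k^2\int V\rho=k^2\int\rho+k^2\int(V-1)\zeta+k^2\ell^2\|\phi'\|^2.
\]
The first term is $o(1)\cS$ by \eqref{eq:modes} and \eqref{eq:small}. The second is at most $Ck^2\ell^2\cE=o(1)\cS$ by \eqref{eq:zeta}. For the third, a Fourier expansion together with \eqref{eq:zeta}, \eqref{eq:proj} and \eqref{eq:small} gives
\[
k^2\ell^2\|\phi'\|^2\le\tfrac14\cE+k^4\ell^2\|\mathsf P\phi\|^2
\le\tfrac14\cE+2k^4\ell^2\big(\|\mathsf P\rho\|^2+\|\zeta\|^2\big)=\tfrac14\cE+o(1)\cS.
\]
Since $\gamma_0=\gamma+o(1)$, inequality \eqref{eq:basic} becomes $\frac34\gamma\cE+c\,\cP\le o(1)\cS$. For large $R$ this forces $\cS=0$. By \eqref{eq:small}, $\rho=0$ and $N=0$, so $\Omg=\cB_R$.
\end{proof}

\begin{remark}
For any smooth bounded domain, \cite[Theorem 1.2]{HKN} states that
\[
\lm(b,\Omg)=\hat\alpha\sqrt b-\tfrac13(1+\hat\alpha^2)\kappa_{\max}+o(1)\qquad(b\to\infty),
\]
where $\kappa_{\max}$ is the maximal curvature of the boundary. Thus annuli violate \eqref{eq:main} for large $b$, and simple connectedness cannot be dropped from Theorem~\ref{thm:strong}. The same formula shows that the inequality $|\p\Omg|\lm(b,\Omg)\le|\p\cB|\lm(b,\cB)$, proved in \cite{KL} for the radial regime, fails for large $b$ whenever $\Omg$ is not a disk.
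\end{remark}

\section{Fields slightly above the radial regime}\label{sec:past}

In this section we show that $b_\star$ is not the end of the weak-field range of \eqref{eq:main}. We now normalize $|\Omg|=\pi$ and let $b$ vary.

\subsection{The case of the disk}
For $j\ge0$, let $U_j=f_j(r)e^{\ii j\theta}$ be the smooth solution of $(-\ii\nabla-b\bA)^2U_j=0$ in $\R^2$ with $f_j(1)=1$. Put $\lm_j(b):=f_j'(1)$.

We use the following facts from \cite[Section 4]{HN}, where the field strength is written as $2z$. Let $z_0$ be the unique positive zero of the Kummer function $M(-\frac12,1,z)$. Then $\lm(b,\cB_1)=\lm_0(b)$ for $b\le2z_0$, while $\lm(b,\cB_1)=\lm_1(b)<\lm_0(b)$ on an interval to the right of $2z_0$. Thus $b_\star=2z_0$. Moreover,
\[
\lm_\star:=\lm_0(b_\star)=\lm_1(b_\star)=b_\star/2-1.
\]

\begin{lem}\label{lem:three}
We have $\lm_3(b_\star)-\lm_\star\le5\lm_\star$.
\end{lem}

\begin{proof}
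All non-constant terms of $M(-\frac12,1,z)=1-\frac z2-\frac{z^2}{16}-\cdots$ are negative, so $z_0<2$. At $z=\frac32$ the first of them is $-\frac34$, and the ratios of successive ones are $\frac32(j-\frac12)/(j+1)^2\le\frac14$ for $j\ge1$. So $z_0\ge\frac32$, that is, $\lm_\star\ge\frac12$. The trial function $r^3e^{3\ii\theta}$ gives
\[
\lm_3(b_\star)\le\frac32+\int_0^1(3-z_0r^2)^2r^5\dd r\le3\le6\lm_\star.\qedhere
\]
\end{proof}

\subsection{Isoperimetric inequality}

\begin{thm}\label{thm:past}
There is a universal constant $b_1>b_\star$ such that $\lm(b,\Omg)<\lm(b,\cB)$ for all $\Omg$ and $\cB$ as in Theorem~\ref{thm:strong} and all $b$ with $0<b|\Omg|<\pi b_1$.
\end{thm}

\begin{proof}
For $b\le b_\star$ the claim follows from Proposition~\ref{prop:radial} and $|\p\Omg|>2\pi$. If the theorem fails, there is a sequence of pairs $(b,\Omg)$ with $b\downarrow b_\star$, $|\Omg|=\pi$, $\Omg$ not a disk, and $\lm(b,\Omg)\ge\lm_1(b)$. We omit the index of the sequence and write $\lm_j=\lm_j(b)$. By Proposition~\ref{prop:radial}, $|\p\Omg|\le2\pi\lm_0/\lm_1$. Hence $\eps:=(|\p\Omg|-2\pi)^{1/2}$ is positive and tends to $0$.

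\emph{Step 1. The limiting deformation.} Put the centroid at the origin. Parametrize $\p\Omg$ counterclockwise by arc length $s$, in polar coordinates $r=1+z(s)$ and $\theta=\theta(s)$ with $\theta(0)=0$. Bonnesen's inequality \cite{O79} states that $|\p\Omg|^2-4\pi|\Omg|\ge\pi^2(r_{\rm out}-r_{\rm in})^2$, where $r_{\rm out}$ and $r_{\rm in}$ are the circumradius and the inradius. It implies $z=O(\eps)$.

The identities $\oint\dd\theta=\oint r^2\dd\theta=2\pi$ and $\oint r^3e^{\ii\theta}\dd\theta=0$ yield
\begin{equation}\label{eq:curve}
\oint z\dd\theta=-\frac12\oint z^2\dd\theta,\qquad\oint ze^{\ii\theta}\dd\theta=O(\eps^2),\qquad
\oint(1-r\dot\theta)\dd s=\eps^2+\frac12\oint z^2\dd\theta.
\end{equation}
Since $\dot z^2+r^2\dot\theta^2=1$, we have $1-r\dot\theta\ge\frac12\dot z^2$. Thus $\oint\dot z^2\dd s=O(\eps^2)$ and $\oint|\dot\theta-1|\dd s=O(\eps)$.

After rescaling the parameter interval to $[0,2\pi]$ and passing to a subsequence, $z/\eps$ converges uniformly and weakly in $H^1$ to a periodic function $w$. By \eqref{eq:curve}, $w$ has no Fourier modes of order $0$ or $1$, and $\frac12\|w'\|^2\le1+\frac12\|w\|^2$ in the norm of $L^2(0,2\pi)$. If $w_2$ is the component of $w$ of order $2$, it follows that
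\begin{equation}\label{eq:w}
\tfrac32\|w_2\|^2+4\|w-w_2\|^2\le1.
\end{equation}

\emph{Step 2. The trial function.} Define $\beta\in\mathbb C$ by $\operatorname{Re}(\beta e^{2\ii\theta})=\frac3{10}w_2(\theta)$. Set $u:=U_1+\eps\beta U_3$ and $q:=|(-\ii\nabla-b\bA)u|^2$, and let
\[
\Psi(r,\theta):=\int_1^r\big(\varrho q-\lm_1\p_\varrho(\varrho|u|^2)\big)(\varrho,\theta)\dd\varrho.
\]
By Green's formula,
\begin{equation}\label{eq:green}
0\le\int_\Omg q-\lm_1\int_{\p\Omg}|u|^2
=2\pi\eps^2|\beta|^2(\lm_3-\lm_1)+\oint\Psi\dd\theta-\lm_1\oint|u|^2(1-r\dot\theta)\dd s.
\end{equation}

Let $\sigma:=b/2-1$. The radial equation gives $f_1''(1)=\sigma^2-\lm_1$, and Taylor's formula yields
\[
\Psi(1+z,\theta)=A_1z+\tfrac12A_2z^2+2A_3\eps z\operatorname{Re}(\beta e^{2\ii\theta})+O(\eps^3),
\]
with
\[
A_1=\sigma^2-\lm_1^2-\lm_1,\qquad
A_2=3(\sigma^2-\lm_1^2)+4\sigma+2\lm_1(\sigma^2-\lm_1^2),\qquad
A_3=A_1-2\sigma.
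\]
As $b\to b_\star$, both $\sigma$ and $\lm_1$ tend to $\lm_\star$. So $(A_1,A_2,A_3)\to(-1,4,-3)\lm_\star$.

Divide \eqref{eq:green} by $\eps^2$ and pass to the limit, using \eqref{eq:curve}, Lemma~\ref{lem:three} and $\pi|\beta|^2=\frac9{100}\|w_2\|^2$. We obtain
\begin{align*}
0&\le\lm_\star\Big(\tfrac9{10}\|w_2\|^2+\tfrac52\|w\|^2-\tfrac95\|w_2\|^2-1-\tfrac12\|w\|^2\Big)\\
&=\lm_\star\Big(\tfrac{11}{10}\|w_2\|^2+2\|w-w_2\|^2-1\Big).
\end{align*}
By \eqref{eq:w}, the last expression is at most $-\frac4{15}\lm_\star$, a contradiction.
\end{proof}

\appendix
\section{Comparison with the radial branch}

The following bound is contained in the proof of \cite[Theorem 2.10]{KL}, although that theorem is stated only for $b<b_\star$. We use torsion-type trial functions as in \cite{CLPS,KL,KL24}, and shorten the argument with Talenti's theorem.

\begin{prop}\label{prop:radial}
If $|\Omg|=\pi$, then $|\p\Omg|\,\lm(b,\Omg)\le2\pi\lm_0(b)$ for all $b>0$.
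\end{prop}

\begin{proof}
Let $\psi\in H^1_0(\Omg)$ solve $-\Delta\psi=1$, and use the potential $\bA_\Omg=(\p_2\psi,-\p_1\psi)$. For the unit disk the solution is $\psi_\circ=(1-|x|^2)/4$. Talenti's theorem \cite{T76} states that $|\{\psi>t\}|\le|\{\psi_\circ>t\}|$ for all $t>0$.

Write $U_0=g(\psi_\circ)$, where $g(t)=I_0(b/4-bt)/I_0(b/4)$. Set $G(t):=\int_0^t(g'^2+b^2g^2)$. Integrating by parts and using that $G$ is increasing, we find
\[
\int_\Omg|(-\ii\nabla-b\bA_\Omg)g(\psi)|^2=\int_\Omg G'(\psi)|\nabla\psi|^2=\int_\Omg G(\psi)\le\int_{\cB_1}G(\psi_\circ)=2\pi\lm_0(b).
\]
Since $g(\psi)=1$ on $\p\Omg$, the claim follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCKO} M.~de Berg, O.~Cheong, M.~van Kreveld, and M.~Overmars. \emph{Computational geometry: algorithms and applications}, 3rd ed., Springer, Berlin, 2008.

\bibitem{CLPS} B.~Colbois, C.~L\'ena, L.~Provenzano, and A.~Savo. A reverse Faber--Krahn inequality for the magnetic Laplacian. \emph{J. Math. Pures Appl.} \textbf{192} (2024), 103632.

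\bibitem{FH} S.~Fournais and B.~Helffer. Inequalities for the lowest magnetic Neumann eigenvalue. \emph{Lett. Math. Phys.} \textbf{109} (2019), 1683--1700.

\bibitem{F89} B.~Fuglede. Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$. \emph{Trans. Amer. Math. Soc.} \textbf{314} (1989), 619--638.

\bibitem{HKN} B.~Helffer, A.~Kachmar, and F.~Nicoleau. Asymptotics for the magnetic Dirichlet-to-Neumann eigenvalues in general domains. arXiv:2501.00947.

\bibitem{HN} B.~Helffer and F.~Nicoleau. On the magnetic Dirichlet to Neumann operator on the disk -- strong diamagnetism and strong magnetic field limit. \emph{J. Geom. Anal.} \textbf{35} (2025), 178; arXiv:2411.15522.

\bibitem{KL24} A.~Kachmar and V.~Lotoreichik. A geometric bound on the lowest magnetic Neumann eigenvalue via the torsion function. \emph{SIAM J. Math. Anal.} \textbf{56} (2024), 5723--5745.

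\bibitem{KL} A.~Kachmar and V.~Lotoreichik. Isoperimetric inequalities for the lowest magnetic Steklov eigenvalue. arXiv preprint, February 2026.

\bibitem{LS} R.\,S.~Laugesen and B.\,A.~Siudeja. Magnetic spectral bounds on starlike plane domains. \emph{ESAIM Control Optim. Calc. Var.} \textbf{21} (2015), 670--689.

\bibitem{LM} V.~Lotoreichik and L.~Morin. On shape optimization with large magnetic fields in two dimensions. arXiv:2509.08412.

\bibitem{O79} R.~Osserman. Bonnesen-style isoperimetric inequalities. \emph{Amer. Math. Monthly} \textbf{86} (1979), 1--29.

\bibitem{P15} K.~Pankrashkin. An inequality for the maximum curvature through a geometric flow. \emph{Arch. Math.} \textbf{105} (2015), 297--300.

\bibitem{PI} G.~Pestov and V.~Ionin. On the largest possible circle imbedded in a given closed curve. \emph{Dokl. Akad. Nauk SSSR} \textbf{127} (1959), 1170--1172.

\bibitem{T76} G.~Talenti. Elliptic equations and rearrangements. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} \textbf{3} (1976), 697--718.

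\end{thebibliography}

\end{document}
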